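\documentstyle[aps,prl,multicol]{revtex}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\bf R}}
\newcommand{\LL}{{\cal L}}

\begin{document}
\title{Exact scalar equations of motion for delay feedback systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal from a system with delayed feedback is often modelled by an
equation that involves only a few short windows of its past. We prove
that in continuous time such an equation exists globally and holds at
almost every instant, without any genericity assumption. For $d$
variables and one feedback signal, two windows and order $d+1$ suffice
if this signal is measured. For analytic systems, order $2d$ suffices
on the attractor for every analytic observable, where $4d-1$ had been
conjectured. With $q$ feedback signals a single observable still
suffices, with $q+1$ windows and order $1+d+(d-1)+\cdots+(d-q)$. These
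numbers do not depend on the delay or on the dimension of the
attractor. We show by examples that they are sharp.
\end{abstract}

\begin{multicols}{2}

Much of nonlinear time series analysis relies on a single measured
signal obeying an equation of motion of its own~\cite{Kantz}. The
embedding theorems justify this~\cite{Takens,Sauer}. If the attractor
has box dimension $D_f$ then, under mild conditions on periodic
orbits, more than $2D_f$ delayed values of a generic observable
determine the state. If states of total probability zero may be
ignored, more than $D_f$ values are enough~\cite{Schroer,BGS}. Both
numbers grow with the attractor.

This is a serious handicap for systems with delayed feedback,
\be
\dot y(t)=f\big(y(t),g(y(t-\tau_0))\big),\qquad x(t)=h(y(t)),
\label{sys}
\ee
whose attractor dimension typically grows in proportion to the delay
$\tau_0$~\cite{Farmer}. Here $y\in\R^d$, the map $g$ collects the
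$q\le d$ signals that are fed back, and the scalar $x$ is measured.
For $q=1$ and $g=h$, Hegger, B\"unner, Kantz and
Giaquinta~\cite{Hegger} proposed to use two windows of measurements, a
time $\tau_0$ apart. From an argument of Casdagli~\cite{Casdagli} they
expected $2d$ values per window to suffice generically. B\"unner et
al.~\cite{Buenner} gave the proposal its continuous time form,
\begin{eqnarray}
x^{(m)}(t)&=&G\big(x(t),\ldots,x^{(m-1)}(t);\nonumber\\
&&\quad x(t-\tau_0),\ldots,x^{(m-1)}(t-\tau_0)\big),
\label{two}
\end{eqnarray}
and argued that sampled versions can only be approximate. They
inferred $m\le2d+1$ for the fed back variable. For any other variable
they conjectured $m\le4d-1$. Systems with several feedback signals
were left to multivariate measurements.

The closest rigorous results known to us do not give Eq.~(\ref{two})
on an attractor. The embedding theorems for driven
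systems~\cite{Stark} concern generic maps and observables and typical
input sequences, whereas a feedback loop produces its own input. In
control theory, hidden states have been eliminated from ordinary
differential equations~\cite{Schaft,Wang} and from delay
equations~\cite{Anguelova,Halas}. For delay equations the result is
local and valid away from singular sets, which may contain whole
orbits. It can also be of neutral type, with the highest derivative
appearing at delayed times; ways of obtaining a retarded equation
instead are outlined in~\cite{Halas}. For polynomial systems,
elimination theory yields implicit relations~\cite{Li}.

In this paper we obtain explicit, global equations of retarded type,
with optimal order. We call a solution {\it complete} if it is defined
and bounded on the whole time axis, as is every orbit in an attractor.
An equation {\it holds along} a solution if it is satisfied for
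Lebesgue almost every $t$. The function $G$ is always Borel
measurable, and it is the same for all solutions. Our results are the
following.

(I) {\it Let $f$ and $h$ be smooth and $g=h$. Then Eq.~(\ref{two})
with $m=d+1$ holds along every complete solution. It holds along every
other solution after a number of delay times that depends only on
$d$.}

(II) {\it Let $f$, $g$ and $h$ be arbitrary real analytic maps, and
put
\be
N=d+(d-1)+\cdots+(d-q),\qquad m=N+1.
\label{order}
\ee
Then an equation $x^{(m)}(t)=G(\vec v(t))$ holds along every complete
solution, where
\be
\vec v(t)=\big(x^{(i)}(t-j\tau_0)\big)_{\,0\le j\le q,\;0\le i<m,\;
i+j\le m}\;.
\label{vec}
\ee
For $q=1$ this is Eq.~(\ref{two}) with $m=2d$. For the complete
solutions in a given bounded set, $G$ can be chosen piecewise analytic
with finitely many pieces, and the exceptional times of each solution
then have no accumulation point.}

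(III) {\it For all $1\le q\le d$ there are systems for which the order
in (II) cannot be lowered with these $q+1$ windows, and for which the
last window cannot be omitted. The order in (I) is sharp as well. For
every $m$ there is an open set of systems for which Eq.~(\ref{two})
cannot hold at all times on all complete solutions.}

In (I) and (II), $G$ does not depend on $\tau_0$. Both proofs reduce
the problem to a linear one along each single orbit.

We begin with this reduction. Let $\Psi:\R^n\to\R^k$ be smooth, and
let $\gamma$ be a $C^n$ curve in $\R^k$. We claim that for almost
every $t$,
\be
\dot\gamma(t)\in{\rm im}\,d\Psi(z)\quad
\mbox{for all $z$ with }\Psi(z)=\gamma(t).
\label{tangent}
\ee
Put $E(t,z)=\Psi(z)-\gamma(t)$. For a nonempty set $I$ of components
of $E$, let $\Sigma_I$ be the set where these components vanish and
have independent differentials. It is a $C^n$ manifold of dimension at
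most $n$. If $(t,z)$ violates (\ref{tangent}), then $dE\ne0$ there,
and we choose $I$ so that its rows form a basis of the row space of
$dE$. The tangent space of $\Sigma_I$ at $(t,z)$ is then
$\{(s,w):d\Psi\,w=s\dot\gamma\}$, and all its vectors have $s=0$. So
$t$ is a critical value of the time coordinate on one of finitely many
manifolds. By Sard's theorem~\cite{Sard} such values form a null set,
which proves the claim.

Now write $\Psi=(\Phi,\phi)$ with $\phi$ scalar. Let $\LL$ be a smooth
vector field on $\R^n$, and suppose that each solution gives a $C^n$
curve $z(t)$ with $\frac{d}{dt}\Psi(z(t))=\LL\Psi(z(t))$. Define
$V=(\Psi,\LL\Phi)$ and
\be
S=\{z:\ d\phi(z)\mbox{ lies in the row space of }d\Phi(z)\}.
\ee
Then there is a Borel function $G$ such that, on each solution,
\be
\LL\phi=G(V)\quad\mbox{for almost every $t$ with }z(t)\in S.
\label{closure}
\ee

To construct $G$, note that $S$ is the union over $l$ of the locally
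closed sets $\{{\rm rank}\,d\Phi\ge l\ge{\rm rank}\,d\Psi\}$. It is
therefore a union of compact sets $S_1,S_2,\ldots$ For $v\in V(S)$
take the first $S_i$ that meets $V^{-1}(v)$, and let $G(v)$ be the
minimum of $\LL\phi$ on the intersection. This minimum is lower
semicontinuous on the compact set $V(S_i)$. Hence $G$, extended by
zero, is Borel.

If $z(t)\in S$, then $G(V(z(t)))=\LL\phi(z')$ for some $z'\in S$ with
$V(z')=V(z(t))$. Apply (\ref{tangent}) to $\gamma(t)=\Psi(z(t))$. For
almost every $t$, both $\LL\Psi(z(t))$ and $\LL\Psi(z')$ lie in the
image of $d\Psi(z')$. Their $\Phi$ components agree. Since $z'\in S$,
a vector in this image is determined by its $\Phi$ components. Thus
$\LL\phi(z(t))=\LL\phi(z')$, which is (\ref{closure}). No assumption
of constant rank was needed.

The simplest application is (I), where the input $u(t)=x(t-\tau_0)$ is
known. Take $z=(y,u,\ldots,u^{(d)})$ and
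\be
\LL=f(y,u)\cdot\partial_y+\sum_{i<d}u^{(i+1)}\partial_{u^{(i)}}.
\ee
For $i\le d+1$ we have $x^{(i)}=X_i(z)$, where $X_i=\LL^ih$ depends
only on $y,u,\ldots,u^{(i-1)}$. Choose $\phi=X_d$ and
$\Phi=(X_0,\ldots,X_{d-1},u,\ldots,u^{(d-1)})$. Then (\ref{closure})
is Eq.~(\ref{two}) with $m=d+1$. The condition $z\in S$ says that the
row vector $\partial_yX_d$ is a combination of the $\partial_yX_i$
with $i<d$.

Along a solution, let $\Theta$ be a fundamental matrix of
$\dot\Theta=(\partial_yf)\Theta$ and put $\beta=(\partial_yh)\Theta$.
By induction, $\beta^{(i)}=(\partial_yX_i)\Theta$. Let $k(t)\le d$ be
the first index $k$ for which $\beta^{(k)}(t)$ is a combination of the
lower derivatives. Near a time $t_0$ with $k(t_0)=k$, orthogonal
projection gives
\be
\beta^{(k)}=\sum_{i<k}a_i(t)\beta^{(i)}+e(t),
\label{proj}
\ee
with $a_i$ and $e$ of class $C^{d-k}$, and with $e(t)=0$ whenever
$k(t)=k$. If $t_0$ is not isolated among these times, Rolle's theorem
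shows that $e,\ldots,e^{(d-k)}$ vanish at $t_0$. Differentiating
(\ref{proj}) repeatedly then puts $\beta^{(d)}(t_0)$ in the span of
the $\beta^{(i)}(t_0)$ with $i<k$. A subset of the line has only
countably many isolated points, so $z(t)\in S$ for all but countably
many $t$. We have used a number of derivatives of the solution that
depends only on $d$, and a solution gains one derivative per delay
time. This proves (I).

In the general case the input is hidden too, and it has to be
eliminated together with the states in all windows. Put
$y_j=y(t-j\tau_0)$, $z=(y_0,\ldots,y_{N+1})$ and
\be
\LL=\sum_{j\le N}f(y_j,g(y_{j+1}))\cdot\partial_{y_j}.
\ee
Then $x^{(i)}(t-j\tau_0)=X_{ij}(z)$ with $X_{ij}=\LL^ih(y_j)$, as long
as $i+j\le N+1$. Let $\phi=X_{N0}$, and let $\Phi$ consist of the
other $X_{ij}$ with $i+j\le N$ and $j\le q$. Up to repeated entries,
$V$ is the vector (\ref{vec}). It remains to show that $z(t)\in S$ for
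almost all $t$ on each complete solution.

Fix such a solution. By Nussbaum's theorem~\cite{Nussbaum}, complete
solutions of analytic equations with constant delays are analytic in
$t$. We may therefore calculate in the field $K$ of quotients of real
analytic functions of $t\in\R$. The linearisation of (\ref{sys}) along
the solution is
\be
\partial\eta_j=A_j\eta_j+B_jC_{j+1}\eta_{j+1},\qquad\xi_j=c_j\eta_j.
\label{lin}
\ee
Here $\eta_j=dy_j$, the matrices $A$ and $B$ are the two partial
derivatives of $f$, and $C=dg$, $c=dh$. The index $j$ on a coefficient
means evaluation at time $t-j\tau_0$. Let $M_\infty$ be the vector
space over $K$ whose basis is the set of components of all $\eta_j$,
$j\ge0$. The derivative $\partial$ acts on it by (\ref{lin}) and the
product rule. The shift $\sigma$ replaces $t$ by $t-\tau_0$ and
$\eta_j$ by $\eta_{j+1}$. The two commute, and the chain rule gives
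\be
dX_{ij}(z(t))=\partial^i\sigma^j\xi,\qquad\xi=\xi_0.
\label{diff}
\ee

As in~\cite{Xia,Anguelova}, we use operators
$P=\sum a_{ij}\partial^i\sigma^j$, but our coefficients $a_{ij}\in K$
belong to one orbit, which may be singular. The degree of $P$ is the
largest $i+j$ that occurs. We call $P$ {\it retarded} if it contains
the monomial $\partial^{\deg P}$. Order monomials by degree and then
by the power of $\partial$. Leading monomials multiply, so a product
of nonzero operators is retarded exactly when both factors are. We
shall find a retarded $P$ with
\be
P\xi=0,\qquad\deg P\le N,\qquad\deg_\sigma P\le q.
\label{goal}
\ee
Multiplied on the left by $\partial^{N-\deg P}$, this relation shows
by (\ref{diff}) that $z(t)\in S$ outside a discrete set of times.

First we find some retarded $Q$ with $Q\xi=0$, with no bound on its
degree. Let $H_n$ be the span of the $\partial^i\sigma^j\xi$ with
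$i+j\le n$, and let $H_n^\circ$ be the span of the same elements
without $\partial^n\xi$. We need $H_n=H_n^\circ$ for some $n$. Order
the basis vectors $\eta_j^a$, $1\le a\le d$, lexicographically in
$(a,j)$. The dimension of a finite dimensional subspace is the number
of leading indices of its elements. So if $H_n\ne H_n^\circ$, some
leading index $(a_n,j_n)$ of $H_n$ is not one of $H_n^\circ$, and
$j_n\le n$. Put $\alpha_n=(n-j_n,j_n)$. For $n<n'$ it is impossible
that
\be
a_n=a_{n'}\quad\mbox{and}\quad\alpha_n\le\alpha_{n'}
\mbox{ componentwise}.
\label{dickson}
\ee
Indeed, $k=j_{n'}-j_n$ would satisfy $0\le k\le n'-n$. Then
$\sigma^kH_n\subset H_{n'}^\circ$, and $(a_{n'},j_{n'})$ would be a
leading index of $H_{n'}^\circ$. By Dickson's lemma, however, every
infinite sequence of vectors of nonnegative integers contains a term
that is dominated by a later one. Applied to a subsequence with
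constant $a_n$, this gives (\ref{dickson}). Hence $H_n=H_n^\circ$ for
some $n$, and $Q$ exists.

Next we look for a short relation. Cut the chain (\ref{lin}) after
window $p$, replacing $C_{p+1}\eta_{p+1}$ by a free input $\upsilon$
with $q$ components. This defines a space $M_p$ whose basis is the set
of components of
$\eta_0,\ldots,\eta_p,\upsilon,\partial\upsilon,\ldots$ If
$\deg_\sigma P\le p$, then $P\xi=\sum a_{ij}\partial^i\xi_j$ is
defined in $M_p$. Shifting, and substituting for the free input, gives
\be
P\xi=0\mbox{ in }M_p\;\Longrightarrow\;
\sigma^kP\xi=0\mbox{ in }M_n
\label{shift}
\ee
for $p+k\le n\le\infty$. For $n=p+k$ the converse is also true, since
the last $p+1$ windows of $M_n$ are a shifted copy of $M_p$.

For $n\ge p$ let $W_n\subset M_p$ be spanned by the components of
$\eta_0,\ldots,\eta_p$ and of the $\partial^i\upsilon$ with $i<n-p$.
(Such filtrations are standard in control theory~\cite{DGM}.) It
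contains the span $Y_n$ of the $\partial^i\xi_j$ with $j\le p$ and
$i+j\le n$. The number of these elements is
\be
\nu_n=(p+1)(n+1)-p(p+1)/2,
\ee
while $\dim W_n=(p+1)d+q(n-p)$. For $p=q$ and large $n$ they are
therefore dependent. From now on let $p\le q$ be the smallest number
for which a nonzero operator annihilates $\xi$ in $M_p$.

The derivatives of one such relation are independent relations, so
$\dim Y_n\le pn+{\rm const}$. This crude bound implies a precise one.
For $k>p$, $\partial$ induces a $K$-linear bijection from
$W_k/W_{k-1}$ to $W_{k+1}/W_k$. Suppose that $p+1$ elements of
$Y_n\cap W_k$ were independent modulo $W_{k-1}$. Together with their
first $s$ derivatives they would give $(p+1)(s+1)$ independent
elements of $Y_{n+s}$, which is impossible for large $s$. Summing over
$p<k\le n$ we obtain
\be
\dim Y_n\le(p+1)d+p(n-p)=\nu_n-(n+1-N_p),
\ee
where $N_p=d+(d-1)+\cdots+(d-p)$ lies between $p$ and $N$. Taking
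$n=N_p$ gives an operator $P\ne0$ with $P\xi=0$ in $M_p$ and
$\deg P\le N$. By (\ref{shift}) it satisfies (\ref{goal}).

Finally we show that $P$ is retarded, by dividing $Q$ by it. Write
$P=\sum_{j\le p}P_j(\partial)\sigma^j$. Then $P_0\ne0$, since
otherwise $P=\sigma P'$ and $P'\xi=0$ in $M_{p-1}$. After
multiplication by a power of $\partial$ we may assume
$n=\deg Q\ge p$. The expression $Q\xi$ involves only
$\eta_0,\ldots,\eta_n$ and the equations (\ref{lin}) with $j<n$, so it
vanishes in $M_n$ too. Any two nonzero differential operators over $K$
have a nonzero common left multiple~\cite{Ore}. We can thus remove the
powers $\sigma^0,\ldots,\sigma^{n-p}$ from $Q$ in turn, using
$P,\sigma P,\ldots,\sigma^{n-p}P$. The result is
\be
D(\partial)\,Q=RP+\sigma^{n-p+1}T,
\ee
with $D\ne0$, $\deg_\sigma R\le n-p$ and $\deg_\sigma T\le p-1$. If
$p=0$ there is no remainder. Otherwise (\ref{shift}) gives $RP\xi=0$
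in $M_n$, and its converse then gives $T\xi=0$ in $M_{p-1}$. The
minimality of $p$ forces $T=0$. So $RP=DQ$ is retarded, and hence so
is $P$. This proves the equation in (II).

For the last assertion of (II), intersect $S$ with a cube that
contains all $z(t)$ in question. All sets and maps involved are then
globally subanalytic. In this class one can choose a point $z'$ in
each nonempty fibre of $V|_S$ as a subanalytic function of $v$, every
function is analytic on each of finitely many analytic cells, and
every subset of the line is a finite union of points and
intervals~\cite{Dries}. The proof of (\ref{closure}) applies to
$G(v)=\LL\phi(z')$. The exceptional times in a compact interval form a
subanalytic null set, which is finite.

We now turn to the examples that prove (III). They need many complete
solutions, which we take from unstable manifolds. Consider a system
whose solutions are bounded in forward time. Suppose that its
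linearisation at an equilibrium splits into scalar loops
\be
a(\partial)w(t)=b(\partial)w(t-\tau_0),
\label{loop}
\ee
each with state $(w,\ldots,w^{(\deg a-1)})$ and feedback signal
$b(\partial)w$. Let $a$ and $b$ be coprime, with $\deg b<\deg a$ and
$b(0)>a(0)>0$. For given $p$ and $\ell$ we now use the variables
\be
z=(y_0,\ldots,y_p,u,\ldots,u^{(\ell-1)}),\quad u=g(y_{p+1}).
\label{jets}
\ee
Then, for suitable arbitrarily large $\tau_0$, the complete solutions
fill a neighbourhood $U$ of the equilibrium value of $z$. Moreover,
any Borel relation in $z$ that holds along them holds almost
everywhere in $U$.

To see this, put $\lambda=\mu/\tau_0$ in the characteristic equation
$a(\lambda)e^{\lambda\tau_0}=b(\lambda)$. As $\tau_0\to\infty$ it
tends to $a(0)e^\mu=b(0)$, so by Hurwitz's theorem the number of
distinct unstable roots tends to infinity. Imaginary roots occur only
for a discrete set of delays, which we avoid. Suppose that a linear
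form in the variables (\ref{jets}) of one loop vanishes on the mode
$e^{\lambda t}$. Substituting $e^{-\lambda\tau_0}=a/b$ shows that
$\lambda$ is a zero of
\be
\sum_{j=0}^p\pi_j\,a^jb^{p-j}+\pi\,a^{p+1}.
\ee
The coefficients of the polynomials $\pi_j$ and $\pi$ are those of the
form, so $\deg\pi_j<\deg a$ and $\deg\pi<\ell$. With enough unstable
roots this polynomial vanishes identically. Reduction modulo $a$ gives
$\pi_0=0$, then $\pi_1=0$, and so on, so the form is zero. Thus the
unstable modes span the space of $z$. The local unstable manifold is
of class $C^1$, is tangent to the unstable eigenspace, and persists in
$C^1$ under perturbations~\cite{Hale}. The map from this manifold and
from times near a fixed large time to $z$ is therefore a submersion
near the equilibrium. This and Fubini's theorem give both assertions.

For (I), choose two points $e_\pm\in\R^d$. Let $f(y,u)=-y$ outside a
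compact set, so that solutions stay bounded. Near $(e_\pm,0)$ write
$y-e_\pm=(w,\ldots,w^{(d-1)})$, let $h=w$, and choose $f$ so that
\be
x^{(d)}=u-\kappa_\pm x,\qquad\kappa_+=\frac12,\quad\kappa_-=\frac13.
\label{ex1}
\ee
The preceding result applies at both equilibria, with $p=0$. An
equation of order $m<d$ is impossible, because $x^{(m)}$ is then a
coordinate of $z$ that is not among the arguments of $G$. For $m=d$,
$G$ would have to equal both $u-\kappa_+x$ and $u-\kappa_-x$ almost
everywhere near zero. So order $d+1$ is needed.

The same system shows that the exceptional times are unavoidable. It
suffices to treat $m\ge d$, since for $m<d$ the variable $x^{(m)}$
remains locally independent after a small perturbation. Near zero, the
arguments of $G$ in Eq.~(\ref{two}) fill the two subspaces of
$\R^{2m}$ defined by
\be
x^{(d+i)}=u^{(i)}-\kappa_\pm x^{(i)},\qquad 0\le i<m-d.
\ee
These $2(m-d)$ equations are independent, so the subspaces meet
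transversally. On their intersection $x^{(m-d)}$ is free, and the two
values of $x^{(m)}$ differ by $(\kappa_+-\kappa_-)x^{(m-d)}$. Hence
two complete solutions share the same arguments and have different
$x^{(m)}$. By transversality this survives perturbations of $f$, $g$
and $h$ that are uniformly small together with finitely many
derivatives. The perturbed system may be analytic and need not have
$g=h$. A related obstruction is known for control systems with no more
outputs than inputs~\cite{GK}.

For (II), fix $1\le q\le d$ and any $\ell\ge N$. We even allow $G$ to
use all derivatives up to order $\ell$ in the delayed windows. Take
the $q$ uncoupled loops
\be
(\partial+1)^{n_k}w_k(t)=
\tanh\big[2(\partial+2)^{n_k-1}w_k(t-\tau_0)\big],
\label{ex2}
\ee
with $n_1=d-q+1$ and $n_2=\cdots=n_q=1$. In first order form they read
$\dot y=Ay+B\tanh(Cy(t-\tau_0))$, with $A$ stable and $CB$ twice the
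identity. With $g(y)=Cy$ and $p=q$ we obtain a delay $\tau_0$ and a
neighbourhood $U$ of $z=0$ as above. It remains to construct $h$.

Consider first the linear chain
$\dot\eta_j=A\eta_j+BC\eta_{j+1}$, $0\le j\le q$, with free input
$\upsilon$ in place of $C\eta_{q+1}$ and with time called $s$. Define
constant rows by $c_1y=w_1^{(n_1-1)}$ and
$c_jy=w_1^{(n_1-1)}+w_j$ for $2\le j\le q$. The input first enters
$\xi_j=c_j\eta_j$ in its derivative of order $q+1-j$, with coefficient
$2^{q-j}c_jB$, and these $q$ rows are independent. The normal form for
such systems~\cite{Isidori} shows two things. All derivatives of
$\xi_1,\ldots,\xi_q$ at one instant can be prescribed independently.
The solutions with $\xi_1=\cdots=\xi_q\equiv0$ form the solution space
$Z$ of a linear system with constant coefficients, of dimension
\be
(q+1)d-\sum_{j=1}^q(q+1-j)=N.
\ee

An element of $Z$ is determined by the function $\eta_0$. Indeed,
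$\eta_0\equiv0$ implies $C\eta_1\equiv0$. Together with
$\xi_1\equiv0$ this gives $\eta_1\equiv0$, because $\lambda^{n_1-1}$
and $(\lambda+2)^{n_1-1}$ are coprime. The same argument applies to
$\eta_2,\ldots,\eta_q$ in turn. The components of $\eta_0$ are sums of
exponentials times polynomials of degree below $N$. So with
$c_0(s)=(1,s^N,\ldots,s^{(d-1)N})$, the analytic functions
$\xi_0=c_0\eta_0$ still form a space of dimension $N$. Their Wronskian
is nonzero at some instant, which we move to $s=0$ by translating
$c_0$. Consequently
\be
\xi_0^{(i)}(0)\ \ (i<N),\qquad
\xi_j^{(i)}(0)\ \ (i\le\ell,\ 1\le j\le q)
\label{indep}
\ee
are independent linear forms in $z$.

In the nonlinear chain, each $z$ defines curves $y_j(s;z)$, driven by
the polynomial input whose derivatives are listed in $z$. As $z\to0$,
the linear forms $\partial_s^i[c_j\,\partial_zy_j(s;z)]$ at $s=0$ tend
to (\ref{indep}). Choose $z^*$ so small that they are independent and
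that $\pm z^*\in U$. We may also require that the $2q+2$ points
$\pm y_j(0;z^*)$ are distinct and that all $\dot y_j(0;z^*)\ne0$,
since these conditions hold on a dense set. Write $y_j(s)$ for
$y_j(s;z^*)$. Near $y_j(0)$ extend $s$ from the curve to a smooth
function $s(y)$, and set
\be
h(y)=\int_0^{s}c_j\dot y_j\,ds'+c_j(s)\,\big(y-y_j(s)\big).
\ee
Then $dh=c_j$ along the curve. Near $-y_j(0)$ define $h(y)=h(-y)$.
Near $-y_0(0)$ add the term $\epsilon\,\psi(y+y_0(0))^N$, where $\psi$
is a linear form with $\psi(\dot y_0(0))\ne0$. Finally replace $h$ by
a polynomial with the same Taylor expansions to order $\ell+1$ at
these $2q+2$ points.

Let $F(z)$ list the $x^{(i)}(t-j\tau_0)$ with the indices in
(\ref{indep}). The system (\ref{ex2}) is odd, so for small
$\epsilon\ne0$ the map $F$ is a submersion at both $z^*$ and $-z^*$,
and $F(z^*)=F(-z^*)$. But $x^{(N)}$ takes different values at these
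two points. By continuity, $x^{(N)}=G(F)$ cannot hold almost
everywhere near both. An equation of lower order would make one
component of the submersion $F$ a Borel function of the others almost
everywhere, which is impossible because a graph is a null set. An
equation of any order up to $\ell$ without the last window would do
the same, when applied at time $t-\tau_0$. This completes the proof of
(III).

Our results also control the forecast error for sampled data. Take any
stationary ensemble of uniformly bounded complete solutions, such as
an invariant measure on an attractor. By Fubini's theorem the equation
in (I) or (II) holds with probability one at each fixed time. Replace
every argument $x^{(i)}(t-j\tau_0)$ of $G$ by the sample
$x(t-j\tau_0-i\Delta t)$. The backward difference quotients of these
samples converge uniformly to the arguments of $G$ as $\Delta t\to0$.
Also, $x(t+\Delta t)$ is a fixed linear combination of the first
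window plus $\Delta t^m[x^{(m)}(t)+O(\Delta t)]$. Since polynomials
approximate $G$ arbitrarily well in mean square, the optimal root mean
square error of a one step forecast is $o(\Delta t^m)$. Polynomial
extrapolation from the first window has an error of exact order
$\Delta t^m$, unless the signal is constant.

In summary, a scalar observable of an analytic delay system obeys one
explicit equation on the whole attractor, at almost every time of
every orbit. Its order and its windows are fixed by the numbers of
variables and of feedback signals. For the generalised Mackey--Glass
system of~\cite{Hegger}, for instance, every analytic function of the
two variables obeys Eq.~(\ref{two}) with $m=4$ at every delay, where
the conjecture of~\cite{Buenner} allowed $m=7$. For analytic
differential equations that conjecture is thus true almost everywhere,
with $2d$ in place of $4d-1$, and it is false if no exceptional times
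are admitted.

The method extends to several delays $\tau_1,\ldots,\tau_r$, which need
not be commensurate. The proof of (I) is unchanged with a vector input
$u$, and gives order $d+1$ with one extra window per delay. In the
setting of (II), let $j$ be a multi-index with $r$ entries and sum
$|j|$, and let $y_j=y(t-j\cdot\tau)$. The construction of $Q$ is
unchanged with $\alpha_n=(n-|j_n|,j_n)$. There are finitely many
choices of $(a_n,\alpha_n)$ for each $n$, so the sequences that avoid
(\ref{dickson}) form a finitely branching tree without an infinite
branch. By K\"onig's lemma their length is at most some $n_0(d,r)$;
compare~\cite{Seidenberg}. Applying $\partial$ shows that
$H_n=H_n^\circ$ persists for larger $n$, so it holds at $n_0$ for
every complete solution. By (\ref{closure}), $x^{(n_0+1)}(t)$ is a
function of the $x^{(i)}(t-j\cdot\tau)$ with $i\le n_0$ and
$i+|j|\le n_0+1$. This order depends only on $d$ and $r$, but we do
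not claim that it is sharp.

Some questions remain open. We have shown that the signal satisfies the
equation, but not that the equation has unique solutions, since $G$
may be discontinuous. We have not excluded that a wrong trial delay
also yields an equation, nor that more than $q+1$ windows permit a
lower order. Finally, the effect of measurement noise will depend on
how often an orbit comes close to the singularities of $G$, and we
have no estimate for this.

\end{multicols}
\end{document}
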